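# UV lasing without inversion in mercury vapor with driving fields of arbitrary linewidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the threshold of the 253.7 nm laser without inversion in mercury vapor when both driving fields undergo phase diffusion. Existing estimates rest on the gain of a monochromatic probe and call for linewidths of some tens of kHz. Here the cavity field is a dynamical variable of the stochastic Maxwell–Bloch equations for the Doppler broadened 13-level system. For weak pumping we prove that the threshold follows from a deterministic eigenvalue problem in which the linewidths are not added to the decay rate of the three-photon coherence. For far-detuned drives and an additional broadband pump at 435.8 nm, we solve this problem in closed form. The result is a necessary and sufficient condition for lasing at arbitrarily small UV pump rates in a sufficiently dense vapor. At the drive intensity of the earlier feasibility study it admits a summed linewidth of $2\pi\times10$ MHz, compared with the $2\pi\times74$ kHz used there.

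## I. Introduction

Continuous UV lasers are hard to build because spontaneous decay quickly destroys a population inversion at short wavelengths. Lasing without inversion (LWI) avoids this requirement by means of atomic coherence [1]. Fry *et al.* [2] combined interacting dark resonances [3] with a Doppler-free three-photon geometry to propose such a laser at 253.7 nm in mercury, driven at 435.8 nm and 546.1 nm.

Sturm *et al.* [4] analyzed this proposal with all 13 relevant levels and identified the phase noise of the drives as a crucial limitation. Their threshold pump power rises with the drive linewidths, and their resonator design uses half-widths of $2\pi\times50$ kHz and $2\pi\times24$ kHz. Rein *et al.* [5] later observed the three-photon coherence and predicted amplification for linewidths of 60 kHz under strong pumping. A quantum-jump analysis with noiseless drives is given in Ref. [6].

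The gain in Refs. [4,5] is that of a probe whose phase is independent of the drives. A self-oscillating field, however, can follow their phases. This idea is known from stimulated Raman scattering, where it makes the high-gain limit independent of the pump bandwidth [7]. Phase diffusion in other LWI schemes was studied in Ref. [8]. Hotter *et al.* [9] treated a driven V-level laser by a cumulant expansion in a frame where atoms and cavity share the drive phase. In mercury, the difficulty is that the field and the atomic state fluctuate together, so the moment equations do not close. Moreover, the gain competes with strong, velocity dependent absorption.

In this paper, we derive the threshold without factorizing these correlations. Sec. II states the model, and Sec. III shows that the probe criterion always fails at small pump rates. In Sec. IV we reduce the stochastic problem to a deterministic one, which Sec. V solves for far-detuned drives. The technical parts of the proofs are given in the appendices.

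## II. Stochastic Maxwell–Bloch equations

### A. Coupling scheme for mercury

The levels are $b$ ($6^1S_0$), $a$ ($6^3P_1$), $c$ ($7^3S_1$), $d$ ($6^3P_2$) and $e$ ($6^3P_0$). Their decay rates are [4]

$$(\Gamma_{ab},\Gamma_{ca},\Gamma_{cd},\Gamma_{ce})=2\pi\times(1.27,\ 8.86,\ 7.75,\ 3.45)\ \text{MHz},$$

and we set $\Gamma_c=\Gamma_{ca}+\Gamma_{cd}+\Gamma_{ce}$.

The laser field on $a\leftrightarrow b$ is polarized along the quantization axis $z$. The strong drive on $c\leftrightarrow a$ and the weak drive on $c\leftrightarrow d$ are polarized along $y$. The wave vectors obey $\mathbf k_p+\mathbf k_s=\mathbf k_w$. In the Cartesian Zeeman basis, the drives act only within the sets

$$\{a_z,c_x,d_{xy}\},\qquad\{a_x,c_z,d_{yz}\},\qquad\{c_y,d_{x^2-y^2},d_{z^2}\}.\tag{1}$$

From now on $a,c,d$ denote the states of the first set, and $d'=d_{x^2-y^2}$. The couplings in the first set are $\Omega_s,\Omega_w>0$. The coupling of $d'$ to $c_y$ also has modulus $\Omega_w$.

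A state $c_j$ decays equally into the two states $a_k$ with $k\ne j$. The Clebsch–Gordan coefficients divide $\Gamma_{cd}$ as follows.

| | $d$ | $d'$ | $d_{zx}$ | $d_{yz}$ | $d_{z^2}$ |
|---|---|---|---|---|---|
| $c_x$ | 0.3 | 0.3 | 0.3 | 0 | 0.1 |
| $c_y$ | 0.3 | 0.3 | 0 | 0.3 | 0.1 |
| $c_z$ | 0 | 0 | 0.3 | 0.3 | 0.4 |

The incoherent pumps are bidirectional and independent of velocity:

- The UV pump drives $b\leftrightarrow a_z$ at rate $r>0$.
- A $z$-polarized pump drives $c_x\leftrightarrow d_{zx}$, $c_y\leftrightarrow d_{yz}$ and $c_z\leftrightarrow d_{z^2}$ at rates $(0.3,0.3,0.4)\,r_{cd}>0$.
- The repump drives $e\leftrightarrow c_y$ at rate $r_e>0$.
- An optional $y$-polarized pump drives $a_z\leftrightarrow c_x$ and $a_x\leftrightarrow c_z$ at rate $R\ge0$.

To describe transit through the beams, atoms may be replaced by ground-state atoms at a rate $\gamma_0\ge0$. For $R=\gamma_0=0$ this is the scheme of Ref. [4], with the spectrally broadened repump described by a rate. None of these processes creates coherence between different sets (1).

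### B. Equations of motion

The drive phases $\varphi_s,\varphi_w$ diffuse independently, with $d\varphi_j^2=2b_j\,dt$. We set

$$\theta=\varphi_w-\varphi_s,\qquad B=b_s+b_w .$$

We write $\mathrm E$ or an overbar for the noise average and $\langle\cdot\rangle$ for the Maxwell velocity average. Functions of velocity have the norm $\|X\|^2=\langle|X|^2\rangle$.

Let $\alpha$ be the Rabi frequency of the cavity mode, in a frame rotating at the three-photon resonance. We remove the phase $\theta$ from $\alpha$ and from the $a$ states, and $\varphi_w$ from the $c$ states. To first order in $\alpha$, only the coherences $\sigma=(\rho_{ab},\rho_{cb})^T$ and $X=\rho_{db}$ are excited. In Stratonovich form,

$$
\begin{aligned}
d\sigma&=\big[-A\sigma+i\Omega_wX\,\mathbf e_c+i\alpha\,(\rho_{bb}-\rho_{aa},\,-\rho_{ca})^T\big]dt-i\,dN\circ\sigma,\\
dX&=\big[-\gamma_dX+i\Omega_w\sigma_c-i\alpha\rho_{da}\big]dt,\\
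d\alpha&=\big[-(\kappa-i\Delta_0)\alpha+iG\langle\sigma_a\rangle\big]dt-i\alpha\circ d\theta .
\end{aligned}\tag{2}
$$

Here $dN=\mathrm{diag}(d\theta,d\varphi_w)$, and $\rho(\mathbf v,t)$ is the stochastic 13-level state in the absence of the laser field. The cavity has field decay rate $\kappa>0$ and detuning $\Delta_0$. The coupling is $G=\omega_p\mathcal N|d_{ab}|^2V_0/(2\epsilon_0\hbar V_c)$, with atomic density $\mathcal N$ and filling factor $V_0/V_c$. Further,

$$
A=\begin{pmatrix}\gamma_a-i\delta_a&-i\Omega_s\\-i\Omega_s&\gamma_c-i\delta_c\end{pmatrix},\qquad
\begin{aligned}\delta_a&=\Delta_w-\Delta_s-\mathbf k_p\cdot\mathbf v,\\ \delta_c&=\Delta_w-\mathbf k_w\cdot\mathbf v,\end{aligned}\tag{3}
$$

where $\Delta_s,\Delta_w$ are the drive detunings and

$$\gamma_a=\frac{\Gamma_{ab}+R}{2},\qquad\gamma_c=\frac{\Gamma_c+R+0.3\,r_{cd}}{2},\qquad\gamma_d=\frac r2+\gamma_0 .$$

The diagonal of $A$ also contains the terms $r+\gamma_0$ and $r/2+\gamma_0$. They vanish in the limit of Sec. IV and are counted among its error terms.

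The laser is above threshold when the solutions of Eq. (2) grow.

## III. Gain of a monochromatic probe

We first consider the criterion of Ref. [4], in which the field has a fixed phase in the laboratory frame. The three mean coherences then solve

$$M\bar x=i\alpha(\bar\rho_{bb}-\bar\rho)\mathbf e_a .$$

The Hermitian part of the $3\times3$ matrix $M$ is diagonal, with entries of at least $\gamma_a$, $\gamma_c+b_s$ and $\gamma_d+B$. Hence $\|M^{-1}\|\le1/\min(\gamma_a,B)$, and the term with $\bar\rho_{bb}$ is absorptive.

The stationary balance of the ground state gives $\bar\rho_{aa}\le r/\Gamma_{ab}$, and positivity gives $|\bar\rho\,\mathbf e_a|^2\le\bar\rho_{aa}$. The gain rate therefore satisfies

$$\mathrm{Re}\,\frac{iG\langle\bar x_a\rangle}{\alpha}\le\frac{G}{\min(\gamma_a,B)}\sqrt{\frac r{\Gamma_{ab}}}\tag{4}$$

for all Rabi frequencies and detunings. At fixed density and any $B>0$, this falls below $\kappa$ as $r\to0$.

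The probe criterion thus predicts a positive minimum pump rate caused by phase noise alone. It is the right criterion for an independent probe in a thin cell. We now show that it can fail for a laser.

## IV. Weak-pump limit

The coherence $X$ and the populations of $b,d,d'$ become slow when the UV pump and the weak drive are reduced together. We therefore substitute

$$\Omega_w\to\varepsilon\Omega_w,\qquad r\to\varepsilon^2r,\qquad\gamma_0\to\varepsilon^2\gamma_0,\tag{5}$$

and let $\varepsilon\to0$. The density, the cavity and both linewidths stay fixed.

The populations of $b,d,d'$ then obey rate equations, whose stationary solution we call $p_b(\mathbf v),p_d(\mathbf v),p_{d'}(\mathbf v)$. All other populations are $O(\varepsilon^2)$, so the laser transition is not inverted.

### A. Averaged equation

For frozen $X$, we put $\sigma=\varepsilon(\psi X+p_b\zeta)$ and $(\rho_{ad},\rho_{cd})^T=\varepsilon p_d\psi$, and we rescale $\alpha\to\varepsilon\alpha$. To leading order, these fast variables are the stationary solution of

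$$
\begin{aligned}
d\psi&=(-A\psi+i\Omega_w\mathbf e_c)\,dt-i\,dN\circ\psi,\\
d\zeta&=(-A\zeta+i\alpha\,\mathbf e_a)\,dt-i\,dN\circ\zeta,\\
d\alpha&=\big[-(\kappa-i\Delta_0)\alpha+iG\langle\psi_aX+p_b\zeta_a\rangle\big]dt-i\alpha\circ d\theta .
\end{aligned}\tag{6}
$$

The moment equations of this linear system close. With

$$z_a=\gamma_a+B-i\delta_a,\qquad z_c=\gamma_c+b_w-i\delta_c,\qquad D=z_az_c+\Omega_s^2,$$

the means are

$$\bar\psi_a=-\frac{\Omega_s\Omega_w}{D},\qquad\bar\psi_c=\frac{i\Omega_wz_a}{D},\qquad\Omega_w\bar\zeta_c=\bar\alpha\bar\psi_a,\tag{7}$$

$$\bar\alpha=\frac{iG\langle\bar\psi_aX\rangle}{K},\qquad K=\kappa+B-i\Delta_0+G\Big\langle\frac{p_bz_c}{D}\Big\rangle .\tag{8}$$

Averaging the equation for $X$ over this stationary process gives $\partial_\tau X=\mathcal AX$ in the slow time $\tau=\varepsilon^2t$, where

$$\mathcal AX=-\Lambda X-i\bar\alpha f+\mathcal CX,\tag{9}$$

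$$\Lambda=\gamma_d+\frac{\Omega_w^2z_a}{D},\qquad f=p_d\bar\psi_a^*-p_b\bar\psi_a,\qquad\mathcal CX=-ip_d\,\mathrm{Cov}(\psi_a^*,\alpha).\tag{10}$$

We use $\mathrm{Cov}(u,w)=\mathrm E[uw]-\bar u\bar w$. The operator $\mathcal C$ retains the correlation between the field and the atomic state.

The linewidths add to the cavity loss and to the optical damping rates, but not to $\gamma_d$. The field relaxes faster than $X$, so it carries the phase $\theta$ and the noise cancels from the three-photon process.

The function $\Lambda$ is bounded, with $\mathrm{Re}\,\Lambda\ge\gamma_d$. The operator $\mathcal A+\Lambda$ has a bounded integral kernel and is therefore compact. To the right of $-\gamma_d$, the spectrum of $\mathcal A$ thus consists of isolated eigenvalues. Let $\lambda_{\max}$ be the largest real part in the spectrum. Appendix A proves that its sign decides the threshold.

**Result 1.** *Let the linewidths be arbitrary, and let the atoms start in the mixture $p(\mathbf v)$ of $b,d,d'$.*

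*(i) If $\lambda_{\max}<0$, all solutions of Eq. (2) decay exponentially in mean square for sufficiently small $\varepsilon$.*

*(ii) If $\lambda_{\max}>\lambda'>0$, there are constants $T,C>0$ and an initial perturbation such that, for sufficiently small $\varepsilon$ and all $n\ge1$,*

$$\mathrm{Prob}\big\{\|X(nT/\varepsilon^2)\|\ge e^{\lambda'nT}\big\}\ge(1-C\sqrt\varepsilon)^n .\tag{11}$$

In case (ii), the mean square grows exponentially at fixed small $\varepsilon$. Any prescribed amplification is also reached with probability tending to one, so the growth is not due to rare events. The field takes part in this growth, since Eq. (2) implies $\|X(t)\|\le\|(\sigma,X)(0)\|+\int_0^t|\alpha|\,dt'$.

### B. Dispersion relation

The second term of Eq. (9) has rank one. For $\mathrm{Re}\,\lambda>\|\mathcal C\|-\gamma_d$, the spectrum therefore consists of the zeros of

$$F(\lambda)=K-G\big\langle\bar\psi_a\,(\lambda+\Lambda-\mathcal C)^{-1}f\big\rangle .\tag{12}$$

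Two balance relations control $\mathcal C$. Subtracting the stationary equation for $|\bar\psi|^2$ from that for $\mathrm E|\psi|^2$ gives

$$\gamma_a\mathrm{Var}\,\psi_a+\gamma_c\mathrm{Var}\,\psi_c=B|\bar\psi_a|^2+b_w|\bar\psi_c|^2 .\tag{13}$$

In the equation for $|\alpha|^2/G+\langle p_b|\zeta|^2\rangle$, the noise and the coupling between $\alpha$ and $\zeta$ cancel. Since $\gamma_c\ge\gamma_a$,

$$\frac\kappa G\,\mathrm E|\alpha|^2+\gamma_a\mathrm E\langle p_b|\zeta|^2\rangle\le\mathrm E\big|\alpha\,\langle\psi_aX\rangle\big| .\tag{14}$$

The Cauchy–Schwarz inequality now gives

$$\|\mathcal C\|^2\le(G/\kappa)^2\,\langle\mathrm{Var}\,\psi_a\rangle\,\langle\mathrm E|\psi_a|^2\rangle=O(B).$$

The other terms of Eq. (9) are continuous in the linewidths as well, so an unstable eigenvalue at $B=0$ persists for small $B>0$.

This has a consequence for every operating point, including the resonant one of Ref. [4]. If the noiseless laser is above threshold in the limit (5), it remains so up to a nonzero linewidth that does not shrink with the pump rate.

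## V. Far-detuned driving fields

We now construct an operating point at which the threshold can be evaluated for all linewidths. We switch on the pump $R>0$ and choose $r_e=R$. We then set

$$\Delta_w=-\Delta_s=\frac\Delta2,\qquad\Omega_w^2=\xi\Delta_w^2,\qquad G=\tilde G\Delta^2,\tag{15}$$

and consider $\Delta\to\infty$ at fixed $\xi$, $\tilde G$ and $\Omega_s$. The cavity is tuned so that $K$ is real.

For each fixed $\mathbf v$, Eqs. (7) and (10) give

$$\Delta\bar\psi_a\to\Omega_s\sqrt\xi,\qquad\Lambda-i\xi\Delta_w\to\gamma_d+\xi(\gamma_c+b_w+i\mathbf k_w\cdot\mathbf v).\tag{16}$$

Atoms that are Doppler shifted into resonance have an exponentially small Maxwell weight. Their response grows only polynomially in $\Delta$, so they do not contribute to the limit.

### A. Populations

The weak drive excites $d\to c_x$ and $d'\to c_y$ at the common limiting rate $\Gamma_d=2\xi(\gamma_c+b_w)$.

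The strong drive transfers population at the rate $2\Omega_s\mathrm{Im}\,\bar\rho_{ca}$. In units of $\varepsilon^2$,

$$z_s\bar\rho_{ca}=i\Omega_s(\bar\rho_{aa}-\bar\rho_{cc})+i\Omega_wp_d\bar\psi_a^*,\qquad z_s=\gamma_a+\gamma_c+b_s-i(\delta_c-\delta_a).$$

The mean sources $\Gamma_d$ and $\Omega_w\bar\psi_a$ stay bounded. By the uniform decay shown in Appendix A, so do these scaled populations. Since $|z_s|\to\infty$, the transfer vanishes, and the same holds for the pair $a_x,c_z$. The populations therefore follow a classical jump process that is independent of velocity.

Let $h_j$ be the probability that an atom starting in $c_j$ reaches $d$ before $b$ or $d'$. The probability of reaching $d'$ first is the same, because $d$ and $d'$ are fed equally. With $\eta=R/(R+\Gamma_{ab})$, the rates of Sec. II give

$$
\begin{aligned}
(\Gamma_c+R)h_x&=(R+\tfrac12\Gamma_{ca})\eta h_x+\Gamma_{ce}h_y+\Gamma_{cd}(0.3+0.3h_x+0.1h_z),\\
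\Gamma_ch_y&=\tfrac12\Gamma_{ca}\eta(h_x+h_z)+\Gamma_{ce}h_y+\Gamma_{cd}(0.3+0.3h_y+0.1h_z),\\
(\Gamma_c+R)h_z&=(R+\tfrac12\Gamma_{ca})\eta h_z+\Gamma_{ce}h_y+\Gamma_{cd}(0.3h_x+0.3h_y+0.4h_z).
\end{aligned}\tag{17}
$$

Excursions caused by $r_{cd}$ and $r_e$ return to their starting state and drop out.

An atom pumped to $a_z$ reaches $d$ first with probability $g=\eta h_x$. We thus have $p_{d'}=p_d$ and

$$(\Gamma_d+\gamma_0)p_d=g\,r\,p_b+(h_x+h_y)\Gamma_dp_d .$$

The solution is $p_d=1/(2+\varrho)$ and $p_b=\varrho p_d$, with

$$\varrho=\frac{2\xi(\gamma_c+b_w)}{\beta r}+\frac{\gamma_0}{gr},\qquad\beta=\frac{g}{1-h_x-h_y}.\tag{18}$$

### B. Threshold

Appendix B shows that $\|\mathcal C\|=O(1/\Delta)$. Equation (8) gives $K\to\kappa+B+\tilde Gp_b(\gamma_a+B)$. We insert Eq. (16) into Eq. (12) and absorb the constant light shift $i\xi\Delta_w$ into $\lambda$. Dominated convergence then yields

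$$F(\lambda)\to\kappa+B+\tilde Gp_b(\gamma_a+B)-\tilde G\Omega_s^2(p_d-p_b)\,V(z_0+\lambda/\xi).\tag{19}$$

The convergence is uniform for $\mathrm{Re}\,\lambda\ge0$, because $\mathrm{Re}\,\Lambda\ge\gamma_d$. Here $z_0=\gamma_d/\xi+\gamma_c+b_w$, and

$$V(z)=\Big\langle\frac1{z+i\mathbf k_w\cdot\mathbf v}\Big\rangle=\int_0^\infty e^{-zt-k_w^2u^2t^2/4}\,dt$$

is the Voigt function for the most probable speed $u$.

On the positive real axis, $V$ decreases to zero. If the limit (19) is negative at $\lambda=0$, it therefore has a positive zero. By Hurwitz's theorem, $F$ has a zero nearby for large $\Delta$.

If instead the limit is positive at $\lambda=0$, we use $0\le\mathrm{Re}\,V(z)\le V(z_0)$ for $\mathrm{Re}\,z\ge z_0$. This bounds $\mathrm{Re}\,F$ away from zero in the closed right half-plane. We have thus shown the following.

**Result 2.** *For all sufficiently large $\Delta$, one has $\lambda_{\max}>0$ if*

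$$\Omega_s^2(1-\varrho)\,V(z_0)-(\gamma_a+B)\varrho>(2+\varrho)\,\frac{\kappa+B}{\tilde G},\tag{20}$$

*and $\lambda_{\max}<0$ if the opposite strict inequality holds.*

The first term is three-photon gain. It requires $p_d>p_b$, although the laser transition itself is not inverted. The second term is absorption in the wing of the 253.7 nm line.

For $\gamma_0=0$, as in Ref. [4], the pump rate enters only through $\xi/r$. We have $(1-\varrho)V(z_0)<2\xi/r$, and the ratio of the two sides tends to one as $\xi/r\to0$. Comparison with Eq. (18) shows that Eq. (20) can be satisfied, by a suitable choice of $\xi/r$ and $\tilde G$, if and only if

$$\boxed{\ \beta\,\Omega_s^2>(\gamma_a+b_s+b_w)(\gamma_c+b_w)\ }.\tag{21}$$

Suppose that Eq. (21) holds. By Results 1 and 2, there are then a fixed detuning, a fixed density and a fixed ratio $\Omega_w^2/r$ for which the laser is above threshold at every sufficiently small pump rate. For the same parameters and $B>0$, Eq. (4) predicts no lasing. Any pair of linewidths satisfies Eq. (21) once $\Omega_s$ is large enough.

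For $\gamma_0>0$, Eq. (20) depends on $r$, $\xi$ and $\gamma_0$ only through their ratios. The minimum pump rate in this limit is then proportional to the transit rate and exceeds $\gamma_0/g$.

### C. Results for mercury

We choose $R=r_e=\Gamma_{ab}$ and $\gamma_0=0$, and take $r_{cd}=10^7\,\mathrm s^{-1}$ from Ref. [4]. Equations (17) and (18) give

$$(h_x,h_y,h_z)=(0.1954,\ 0.2162,\ 0.1107),\qquad g=0.0977,\qquad\beta=0.166 .$$

The damping rates are $\gamma_a=2\pi\times1.27$ MHz and $\gamma_c=2\pi\times10.90$ MHz.

The strong drive of Ref. [4], 200 mW at a waist of 2 mm, corresponds to $\Omega_s=2\pi\times33.5$ MHz. For $b_s=b_w=2\pi\times5$ MHz, Eq. (21) reads $186>179$ in units of $(2\pi\,\mathrm{MHz})^2$. The admissible summed linewidth is therefore at least 135 times the value used in Ref. [4], at the same strong-drive intensity. The price is the pump $R$ and a higher density, which diverges as Eq. (21) approaches equality.

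To quantify the density, we take $b_s=b_w=2\pi\times1$ MHz and $r/\xi=2\pi\times500$ MHz, so that $\varrho=0.287$ and $z_0=2\pi\times262$ MHz. The cavity of Ref. [4] has $\kappa=2\pi\times2.98$ MHz, and $k_wu=2\pi\times289$ MHz at 300 K. We use the bound [10]

$$V(z)>\frac{2}{z+\sqrt{z^2+2k_w^2u^2}} .$$

Equation (20) then holds for $\tilde G\ge9.5$ at a drive power of 200 mW, and for $\tilde G\ge0.56$ at 2 W.

The vapor and filling factor of Ref. [4] give $G\approx(2\pi\times650\ \mathrm{MHz})^2$. At $\Delta=2\pi\times2.5$ GHz, the 2 W design would thus need about eight times that density. This last figure applies the limiting formula at a finite detuning and is only an estimate.

## VI. Conclusions

We have derived the threshold of the mercury LWI laser from its stochastic equations of motion, including the Zeeman structure, Doppler broadening and the correlation between field and atoms. At weak pumping, phase noise of the drives does not impose a minimum pump rate. The linewidths compete with the cavity loss and the optical damping rates, which lie in the MHz range. For far-detuned drives, Eq. (20) gives the threshold for all linewidths, and Eq. (21) decides whether it can be reached.

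The results are asymptotic: we have not quantified how small $\varepsilon$ and how large $\Delta$ must be. The model assumes a single mode and uniform, undepleted drives, and it omits collisions and radiation trapping. These effects become more important at higher density and need to be assessed for a specific experiment, as does the output power above threshold.

## Appendix A: Details of the averaging procedure

We prove Result 1 by Khasminskii's averaging method [11], followed by an iteration over long time intervals. The phases act as diagonal unitary rotations, so they drop out of norm estimates. Constants $C$ are independent of $\varepsilon$, of $\mathbf v$ and of the noise realization. Constants $C_T$ may also depend on $T$.

**1. Atoms without laser field.** We call $b,d,d'$ slow ($S$) and the other ten states fast ($F$). At $\varepsilon=0$, the block $\rho_{FF}$ obeys a closed, positivity preserving equation with nonincreasing trace $q(t)$.

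Each $a_j$ decays into $b$, and $c_x,c_y$ decay into $d$, at fixed rates. The time integrals of their populations are therefore at most $Cq(0)$. The same holds for $c_z$, because it decays into $a_y$, which can be left only toward $b$. The remaining four states are fed only from the $c_j$ and are emptied at fixed rates.

Thus $\int_0^\infty q\,dt\le Cq(0)$, and so $q(t)\le Cq(0)/t$. This holds from any starting time, so $\rho_{FF}$ decays exponentially at a uniform rate.

For $\varepsilon>0$, positivity gives $\|\rho_{FS}\|\le C\sqrt q$. Duhamel's formula then yields $\sup q\le C(\varepsilon\sup\sqrt q+\varepsilon^2)$. Hence, at all times and velocities,

$$\rho_{FF}=O(\varepsilon^2),\qquad\rho_{FS}=O(\varepsilon),\qquad\dot P=O(\varepsilon^2),\tag{A1}$$

where $P=(\rho_{bb},\rho_{dd},\rho_{d'd'})$. The slow block stays diagonal by the set structure (1).

**2. Slow and fast variables.** In terms of the unscaled quantities of Eq. (2), let

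$$Y=(P,X),\qquad Z=\Big(\frac{\rho_{FS}}\varepsilon,\frac{\rho_{FF}}{\varepsilon^2},\frac\sigma\varepsilon,\frac\alpha\varepsilon\Big).$$

Since Eq. (2) is linear, we may normalize $W=\|X\|+(\|\sigma\|+|\alpha|)/\varepsilon$ to one initially. By Eq. (A1), the equations take the form

$$dZ=[L(P)Z+J(Y)+O(\varepsilon)]\,dt+\text{phase rotations},\qquad\dot Y=\varepsilon^2[\Phi(Y,Z)+O(\varepsilon)].$$

The only nonlinear terms are products of the scalar $\alpha$ with functions of velocity. They are Lipschitz on bounded sets in our norm.

For frozen $Y$, the fast system is exponentially stable in every realization. For $\rho_{FS}$, this holds because every fast state is damped. For $\rho_{FF}$, which is driven by $\rho_{FS}$, it follows from step 1.

For $(\sigma,\alpha)$, we write $\sigma=\sigma^0+P_b\zeta$, where $\sigma^0$ solves the equation without $\alpha$ and $\zeta(0)=0$. Apart from the forcing by $\sigma^0$, the energy $|\alpha|^2/G+\langle P_b|\zeta|^2\rangle$ decays at a rate of at least $2\min(\kappa,\gamma_a)$. This energy controls $\|P_b\zeta\|$, because $P_b\le1$.

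The populations vary at a rate $O(\varepsilon^2)$ uniformly in $\mathbf v$, so the true fast system is stable as well. For $t\le T/\varepsilon^2$ we obtain $W\le C_T$ and $\|\dot X\|\le C_T\varepsilon^2$ in every realization. At the end of this interval,

$$(\|\sigma\|+|\alpha|)/\varepsilon\le C_1\|X\|+C_T\varepsilon^2,\tag{A2}$$

with $C_1$ independent of $T$.

**3. Averaging.** We divide the interval into windows of length $1/\varepsilon$. In each window, let $Z^Y$ be the stationary solution of the fast system with $Y$ frozen at the start of the window. It is driven by the true phase increments inside the window and by an independent copy before it.

By stability, $Z-Z^Y$ is $O(\varepsilon)$ plus an exponentially decaying transient. Its window average is therefore $O(\varepsilon)$.

Stability also shows that changing the increments before time $t-s$ changes $Z^Y(t)$ by $O(e^{-s/C})$. The increments are independent, so $\Phi(Y,Z^Y)$ has exponentially decaying correlations. Its window average thus differs from its mean $\bar\Phi(Y)$ by $O(\sqrt\varepsilon)$ in root mean square.

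Summing over the $T/\varepsilon$ windows and applying Gronwall's inequality gives

$$\mathrm E\,\|Y(T/\varepsilon^2)-\bar Y(T)\|\le C_T\sqrt\varepsilon,\qquad\partial_\tau\bar Y=\bar\Phi(\bar Y).\tag{A3}$$

The estimate holds from any starting time, conditionally on the past.

For each $\mathbf v$, the $P$ component of $\bar\Phi$ generates a three-state Markov chain. The chain is irreducible, because each slow state is excited at a positive rate and the ensuing cascades connect all three. Its $\ell^1$ distance from $p(\mathbf v)$ never increases, and we use this distance inside $\|P-p\|$. By dominated convergence, $\|P-p\|\to0$ uniformly in the initial populations.

The $X$ component of $\bar\Phi$ is $\mathcal A(P)X$, with $\mathcal A(p)=\mathcal A$ and $\|\mathcal A(P)-\mathcal A\|\le C\|P-p\|$.

**4. Growth.** Let $\lambda_{\max}>\lambda'>0$. We choose a line $\mathrm{Re}\,\lambda=\lambda''\in(\lambda',\lambda_{\max})$ that avoids the spectrum, and split $X=X_++X_-$ by the corresponding spectral projections. In an equivalent norm, and for some $\nu>0$, the flow of $\mathcal A$ expands $X_+$ at a rate of at least $\lambda''+\nu$. It expands $X_-$ at a rate of at most $\lambda''-\nu$.

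Next we choose $\ell>0$ so that $\|P-p\|\le\ell$ implies $\|\mathcal A(P)-\mathcal A\|\le\nu/4$ with respect to $\max(\|X_+\|,\|X_-\|)$. Under the averaged flow, a ratio $w=\|X_-\|/\|X_+\|\le1$ then obeys $\partial_\tau w\le-2\nu w+\nu/2$. Meanwhile $\|X_+\|$ grows at a rate above $\lambda''$.

For sufficiently large $T$, the averaged solution therefore ends with $w\le1/2$ and $\|P-p\|\le\ell/2$, and $\|X_+\|$ is multiplied by at least $2e^{\lambda'T}$.

Consider now the set of states with

$$\|P-p\|\le\ell,\qquad w\le1,\qquad(\|\sigma\|+|\alpha|)/\varepsilon\le2C_1\|X\| .$$

We apply Eqs. (A2) and (A3) together with Markov's inequality. A true solution starting in this set returns to it after the time $T/\varepsilon^2$, with $\|X_+\|$ multiplied by at least $e^{\lambda'T}$, except with probability $C_T\sqrt\varepsilon$. We start from $\sigma=\alpha=X_-=0$ with a suitably normalized $X_+$ and iterate. This proves Eq. (11).

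**5. Decay.** If $\lambda_{\max}<0$, we choose $\ell$ so that the averaged $X$ decays exponentially whenever $\|P-p\|\le\ell$. All averaged populations enter this ball within a fixed time. For large $T$, Eqs. (A2) and (A3) then show that $W$ is at least halved over one interval, except with probability $C_T\sqrt\varepsilon$. In the exceptional case it grows by at most $C_T$. For small $\varepsilon$, the mean of $W^2$ thus contracts by a fixed factor per interval, which proves (i).

## Appendix B: Details of the covariance calculation

We show that $\|\mathcal C\|=O(1/\Delta)$ under the scaling (15). Let $\|X\|=1$ and $\mu=\tilde G\langle p_b\rangle$, which has a positive limit.

It suffices to treat velocities whose Doppler shifts are below a small fixed fraction of $\Delta$. The other velocities have exponentially small weight, while $|\psi|\le\Omega_w/\gamma_a=O(\Delta)$ everywhere.

In this range, $\bar\psi_a=O(1/\Delta)$ and $\bar\psi_c=O(1)$. Equation (13) then gives $\mathrm{Var}\,\psi_c=O(1)$. For $m=\mathrm{Cov}(\psi_a^*,\psi_c)$, the second moments of Eq. (6) obey

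$$
\begin{aligned}
\gamma_a\mathrm{Var}\,\psi_a&=B|\bar\psi_a|^2-\Omega_s\mathrm{Im}\,m,\\
z_sm&=i\Omega_s(\mathrm{Var}\,\psi_a-\mathrm{Var}\,\psi_c)+2b_w\bar\psi_a^*\bar\psi_c .
\end{aligned}
$$

Eliminating $m$ gives

$$\gamma_a\mathrm{Var}\,\psi_a\le B|\bar\psi_a|^2+\Omega_s^2\,\mathrm{Re}(z_s^{-1})\,\mathrm{Var}\,\psi_c+\frac{2b_w\Omega_s|\bar\psi_a\bar\psi_c|}{|z_s|}=O(\Delta^{-2}).\tag{B1}$$

Hence $\Delta\langle\psi_aX\rangle$ is bounded in mean square. By Eq. (14), so are $\hat\alpha=\alpha/\Delta$ and $\langle p_b|\zeta|^2\rangle^{1/2}$.

The condition $\mathrm{Im}\,K=0$ gives $\Delta_0=\mu\Delta+O(1)$. We define

$$U_1=\hat\alpha-\tilde G\langle p_b\zeta_a\rangle,\qquad U_2=\mu\hat\alpha+\tilde G\langle p_b\zeta_a\rangle,$$

so that $\hat\alpha=(U_1+U_2)/(1+\mu)$. These combinations diagonalize the terms of order $\Delta$ in Eq. (6). Each of them obeys

$$dU=(i\omega U+H)\,dt-iU\circ d\theta,$$

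with $\omega=0$ for $U_1$ and $\omega=(1+\mu)\Delta$ for $U_2$. The remainder $H$ is bounded in mean square. For its Doppler term, this follows from

$$|\langle p_b\,\mathbf k_p\cdot\mathbf v\,\zeta_a\rangle|^2\le\langle(\mathbf k_p\cdot\mathbf v)^2\rangle\langle p_b|\zeta|^2\rangle .$$

The product $\psi_a^*U$ carries no phase noise, and $\psi_c^*U$ carries only $\varphi_s$. Subtracting the equations for the products of the means, we find for $m_j=\mathrm{Cov}(\psi_j^*,U)$

$$
\begin{aligned}
(\gamma_a+i\delta_a-i\omega)\,m_a+i\Omega_sm_c&=\mathrm{Cov}(\psi_a^*,H)+2B\,\bar\psi_a^*\bar U,\\
(\gamma_c+b_s+i\delta_c-i\omega)\,m_c+i\Omega_sm_a&=\mathrm{Cov}(\psi_c^*,H)+2b_w\bar\psi_c^*\bar U .
\end{aligned}\tag{B2}
$$

To leading order, $\delta_a-\omega$ equals $\Delta$ or $-\mu\Delta$, and $\delta_c-\omega$ equals $\Delta/2$ or $-(\mu+1/2)\Delta$. All four are of order $\Delta$.

The second line of Eq. (B2) therefore gives $m_c=O(1/\Delta)$. By Eq. (B1), the right-hand side of the first line is $O(1/\Delta)$, so $m_a=O(\Delta^{-2})$. It follows that $\mathrm{Cov}(\psi_a^*,\alpha)=O(1/\Delta)$ uniformly in $X$, as claimed.
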